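# A Gated Tent Map for Uniformly Distributed Chaotic Sequences from Imperfect Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust maps such as the tailed tent map remain chaotic under implementation errors, but their probability density function (PDF) is guaranteed to be uniform only at the nominal parameter values. This paper presents a generator whose uniformity is itself robust. It consists of an uncalibrated tent map and a digital gate that discards some samples. The branches are assumed affine, with unknown and time-varying errors in a band of width $\varepsilon$. If a fraction $p$ of the samples must be kept, the smallest attainable relative error $\delta$ of the output PDF is shown to satisfy $\log_2(1/\delta)\sim\ln(1/p)/(2\varepsilon)$ as $\varepsilon\to0$. For static errors, a second gate produces an *exactly* uniformly distributed sequence at every parameter value within tolerance, and keeps a fraction $1-O(\sqrt\varepsilon)$ of the samples.

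## I. Introduction

Piecewise linear chaotic maps are compact sources of analog random samples. Applications such as stochastic neural hardware and converter testing need these samples to be uniformly distributed.

The ideal tent map has a uniform PDF, but an arbitrarily small error can send its orbits to a parasitic equilibrium. Callegari, Setti and Langlois [1] removed this failure with the tailed tent map. The converter-based map [3] and the zigzag map [4] serve the same purpose. These designs keep the state confined, but errors still distort the PDF [1], [2], [4]. For tent-like maps, the general bound on the $L^1$ distortion caused by an error $\varepsilon$ is $O(\varepsilon\log(1/\varepsilon))$ [5], and it cannot be improved to $O(\varepsilon)$ [6].

The closest earlier work is by Addabbo, Fort, Rocchi and Vignoli [7]. According to their published abstracts, on which this comparison rests, they obtain from a nonideal chaotic circuit a PDF arbitrarily close to uniform on a subinterval, at the price of a lower sample rate. The idea of trading rate for uniformity on a window is thus theirs. Exponential accuracy from imprecise components is also known in analog-to-digital conversion [8], although gain fluctuations defeat the guarantees of the related β-encoder generators [9].

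This paper determines the best possible trade between rate and uniformity, and shows that for static errors perfect uniformity costs only a small fraction of the rate.

1. A gate made of two counters gives a PDF error smaller than every power of $\varepsilon$, while the fraction of discarded samples tends to zero. Mismatch, drift, bounded noise and threshold hysteresis are all allowed (Theorem 1).
2. At a fixed rate, the optimal error is exponentially small in $1/\varepsilon$, and the constant in the exponent is found. The lower bound on the error also covers the tailed tent, zigzag and Bernoulli maps (Theorems 2 and 3).
3. For static errors, exact uniformity holds throughout a five-dimensional box of unknown parameters (Theorem 4).

The proofs use three classical ideas: the full cylinders of Rényi [10], the intervals that Hofbauer attaches to itineraries [11], and an inequality of Lasota–Yorke type [12]. The forms needed here are proved below.

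### A. Mathematical background

Let $I=[0,1]$. We write $|A|$ for the length of $A$ and $\chi_A$ for its characteristic function. Endpoints of intervals are ignored.

A *gate* decides at each time $n$ whether to release the state $x_n$, and releases only values in a fixed *window* $W=[\alpha,\beta]$. Define $f_n$ by $\Pr(x_n\text{ is released and lies in }A)=\int_Af_n$. The *yield* and the *non-uniformity* are

$$p_n=\int_W f_n,\qquad \delta_n=\operatorname*{ess\,sup}_{y\in W}\left|\frac{|W|\,f_n(y)}{p_n}-1\right|. \tag{1}$$

Two standard facts will be used.

i) *Strong law.* If the variables $U_n$ have zero mean and $|E\,U_nU_{n'}|\le r_{|n-n'|}$ with $\sum_{j\ge0}r_j<\infty$, then $N^{-1}\sum_{n<N}U_n\to0$ almost surely (a.s.).

ii) *Harris inequality* [13]. Call an event increasing if it is preserved when a bit changes from 0 to 1. For independent bits, the probability of an intersection of increasing events is at least the product of their probabilities.

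## II. Systems based on an imperfect tent map

### A. Error model

Fix $0<\varepsilon\le1/32$. A map $M$ is *admissible* if it is affine on $[0,c)$ and on $[c,1]$, with

$$|c-\tfrac12|\le\tfrac\varepsilon2,\qquad M(0),M(1)\in[0,\varepsilon],\qquad M(c^-),M(c)\in[1-\varepsilon,1]. \tag{2}$$

This is a tent map designed with a margin $\varepsilon/2$ at the top and bottom, in which each of five parameters may be wrong by $\pm\varepsilon/2$. Since $M(I)\subseteq I$, an orbit started in $I$ cannot reach the parasitic equilibrium.

The system is $x_{n+1}=M_n(x_n)$, with every $M_n$ admissible. Its comparator outputs the *symbol* $s_n=0$ if $x_n<c_n$, and $s_n=1$ otherwise. The initial state is uniform on an arbitrary interval $J_0\subseteq I$ of positive length.

The map $M_n$ may be any function of $n$, of $s_0,\dots,s_{n-1}$, and of a noise process independent of $x_0$. This includes mismatch, drift, gain and offset errors of the sample and hold, bounded noise, and threshold hysteresis. In the proofs the noise realization is fixed. All bounds are uniform in it and survive averaging over it.

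Let $k\ge3$ be the largest integer with $2^{k+2}\varepsilon\le1$, and put

$$q=\frac{1+\varepsilon}{2},\qquad \lambda=\frac{1-2\varepsilon}{q}\ge\frac{20}{11}.$$

Both slopes have modulus at least $\lambda$, so the system is chaotic. Their moduli are at most $1/c$ on the left and $1/(1-c)$ on the right. Interpolating between the end values in (2) gives

$$2x-2\varepsilon\le M(x)\le2x+\varepsilon\qquad(x<c). \tag{3}$$

On the right branch the same bounds hold with $2(1-x)$ in place of $2x$.

### B. What the symbols reveal about the state

Let $\mathcal F_n$ be the σ-field generated by $s_0,\dots,s_{n-1}$. Uniform distributions stay uniform under restriction to a subinterval and under affine maps. By induction, *given $\mathcal F_n$, the state $x_n$ is uniform on an interval $J_n$*. The gate has to recognize times at which $J_n\supseteq W$, without knowing the maps. Put $V_n=1/|J_n|$.

Fix a time $t$ and the symbols before it. For a word $w$ of length $j$, the *cylinder* $C(w)$ is the interval of points of $I$ that would generate $w$ if substituted for $x_t$. The next $j$ steps map $C(w)$ affinely onto an interval $K(w)$, with a slope of modulus $\sigma(w)\ge\lambda^j$.

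Let $J(w)\subseteq K(w)$ be the image of $C(w)\cap J_t$. Given $\mathcal F_t$, the word $w$ contributes

$$\frac{V_t}{\sigma(w)}\,\chi_{J(w)}(y) \tag{4}$$

to the PDF of $x_{t+j}$. Call $w$ *cut* if $C(w)$ overlaps $J_t$ without being contained in it. At most two words of each length are cut. Every other word that can occur has $J(w)=K(w)$.

Say that an interval has *level* $r$ if it contains $[(2^r-1)\varepsilon,\,1-\varepsilon]$. It then has every higher level too.

**Lemma 1.** *An interval of level $r\le k+1$ is taken to level $r+1$ by the symbol 0, and to level 2 by the symbol 1. If $w$ has length $j\le k+2$, then $K(w)$ has level $j$.*

*Proof.* We have $(2^r-1)\varepsilon\le\frac12-\varepsilon<c<1-\varepsilon$. So the interval contains $c$, and both images reach up to $1-\varepsilon$. By (3), the left image reaches down to $(2^{r+1}-1)\varepsilon$ and the right image to $3\varepsilon$. The second claim follows by induction, because either symbol takes $I$ to level 1. ∎

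**Lemma 2.** *With $\kappa=2(11/20)^3<1/3$,*

$$E[V_{t+3}\mid\mathcal F_t]\le\kappa V_t+\tfrac43. \tag{5}$$

*There is a time $t_0$, depending only on a lower bound for $|J_0|$, such that the following holds for $t\ge t_0$. Both $EV_t$ and the PDF of $x_t$ are at most 2. Cut words of length $j$ starting at $t$ contribute at most $4\lambda^{-j}$ to the PDF of $x_{t+j}$, and so have total probability at most $4\lambda^{-j}$.*

*Proof.* By (4), $w$ has conditional probability $V_t|J(w)|/\sigma(w)$. Hence

$$E[V_{t+j}\mid\mathcal F_t]=V_t\sum_w\frac1{\sigma(w)},$$

where the sum is over the words that can occur.

Take $j=3$. The cut words add at most $\kappa$ to the sum. For the others, Lemma 1 gives $|K(w)|\ge1-8\varepsilon\ge3/4$, so $1/\sigma(w)\le\frac43|C(w)|$. Their cylinders are disjoint subsets of $J_t$, and (5) follows.

The case $j=1$ gives $EV_{t+1}\le1.1\,EV_t$. Since $\frac43/(1-\kappa)<2$, iterating (5) gives $EV_t\le2$ for $t\ge t_0$. The PDF of $x_t$ is at most $EV_t$. By (4), the cut words contribute at most $2\lambda^{-j}EV_t$. ∎

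### C. Time averages

The next lemma passes from probabilities to single orbits, without assuming stationarity.

**Lemma 3.**

*(a) Let $Y_n\in[0,1]$ be $\mathcal F_n$-measurable. Suppose that for each $r>0$ there is a $j$ such that $E[Y_{t+j}\mid\mathcal F_t]\le B$ whenever $|J_t|\ge r$. Then $\limsup N^{-1}\sum_{n<N}Y_n\le B$ a.s. The analogous statement holds for lower bounds.*

*(b) Let $g_n\in\{0,1\}$ be $\mathcal F_n$-measurable, with $g_n=1$ only if $J_n\supseteq W$. For every interval $A\subseteq W$, a.s.*

$$\sum_{n<N}g_n\chi_A(x_n)=|A|\sum_{n<N}g_nV_n+o(N). \tag{6}$$

*Proof.* (a) The variables $\sqrt{V_{t+3}}-E[\sqrt{V_{t+3}}\mid\mathcal F_t]$ have bounded variances and are uncorrelated at lags of 3 or more. Their average therefore tends to zero. By (5) and Jensen's inequality,

$$E[\sqrt{V_{t+3}}\mid\mathcal F_t]\le\sqrt{V_t/3}+\sqrt{4/3}.$$

Summing over $t$ gives, a.s.,

$$\limsup\frac1N\sum_{t<N}\sqrt{V_t}\le\frac{\sqrt{4/3}}{1-1/\sqrt3}<3.$$

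So the times with $|J_t|<r$ have upper frequency at most $3\sqrt r$. The strong law also applies to $Y_{t+j}-E[Y_{t+j}\mid\mathcal F_t]$, and bounds the upper average of $Y_n$ by $B+3\sqrt r$. Let $r\to0$. For lower bounds, use $1-Y_n$.

(b) Put $U_n=g_n(\chi_A(x_n)-|A|V_n)$, so that $E[U_n\mid\mathcal F_n]=0$. For $n'>n$,

$$E\,U_nU_{n'}=E\big[(U_n-E[U_n\mid\mathcal F_{n'}])\,U_{n'}\big].$$

Both factors on the right have modulus at most 1. The first vanishes unless $g_n=1$ and $C(s_n\dots s_{n'-1})$ contains an endpoint of $A$. That event has probability at most $2\lambda^{n-n'}/|W|$, so the strong law applies. ∎

Given $\mathcal F_t$, the future is again a system of the same kind, started from $J_t$. Thus any bound on $EY_n$ that holds after a transient depending only on a lower bound for $|J_0|$ supplies the hypothesis of (a).

## III. The new approach: systems based on the gated tent map

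### A. Basic properties

Choose integers $m$ and $L$ with $1\le m\le k-1$ and $L\ge m$. Choose a window with

$$2^{m+1}\varepsilon\le\alpha<\beta\le1-2\varepsilon. \tag{7}$$

**Run-length gate.** *Accept the word $s_{n-L}\dots s_{n-1}$ if it contains no $k$ consecutive zeros and does not end with $m$ zeros. Release $x_n$ if this word is accepted and $x_n\in W$.*

Put

$$P=|W|\,(1-4\lambda^{m-k-2})(1-q^m)^2>0,\qquad\theta=1-q^k>1-9\varepsilon.$$

Let $N_A$ be the number of samples released before time $N$ that lie in $A$.

**Theorem 1.** *For all admissible errors and all $n\ge t_0+k+1+L$,*

$$p_n\ge P\theta^L,\qquad\delta_n\le\frac{4\lambda^{-L}}{p_n}. \tag{8}$$

*Moreover, for every interval $A\subseteq W$, a.s.*

$$\liminf\frac{N_W}{N}\ge P\theta^L,\qquad\limsup\left|\frac{N_A}{N_W}-\frac{|A|}{|W|}\right|\le\frac{4\lambda^{-L}}{P\theta^L}. \tag{9}$$

*Proof.* We first establish a covering property.

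**(C)** An accepted word takes $I$ to level $m+1$. If it does not begin with $m$ zeros, it does the same to every interval of level $k+2-m$.

In both cases the interval has level $k+1$ until the first 1 is read. Each 1 resets the level to 2 and is followed by at most $k-1$ zeros, so Lemma 1 applies at every step. The last 1 is followed by at most $m-1$ zeros. This proves (C). By (7), an interval of level $m+1$ contains $W$.

*Uniformity.* Let $t=n-L$. By (C) and (4), each accepted word that is not cut contributes a constant to $f_n$ on $W$. By Lemma 2,

$$f_n(y)=\text{constant}+e(y),\qquad0\le e(y)\le4\lambda^{-L}.$$

Then $|W|f_n(y)-p_n=|W|e(y)-\int_We$, which gives the bound on $\delta_n$.

*Yield.* Apply Lemmas 1 and 2 to the $k+2-m$ symbols before $t$. With probability at least $1-4\lambda^{m-k-2}$, the interval $J_t$ has level $k+2-m$. Fix such a history.

Let $G$ be the set of accepted words that do not begin with $m$ zeros. Let $Q$ be the law on words in which each symbol, given the preceding ones, is 0 with probability equal to the current breakpoint. The upper bounds on the slopes give $1/\sigma(w)\ge Q(w)$. By (C), (4) and $V_t\ge1$, the conditional probability of a release after a word of $G$ is at least $|W|\,Q(G)$.

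The set $G$ is increasing, and all breakpoints are at most $q$. Coupling through common uniform variables shows that $Q(G)$ is at least the probability of $G$ for independent bits with $\Pr(0)=q$. By the Harris inequality, this is at least $(1-q^m)^2\theta^L$. Therefore

$$\Pr(\text{word accepted},\ J_n\text{ has level }m+1,\ x_n\in W)\ge P\theta^L. \tag{10}$$

If $L=m$, no block of $k$ zeros fits in the word, and the factor $\theta^L$ can be omitted.

*Single orbits.* Let $g_n=1$ when the word is accepted and $J_n\supseteq W$. By (10) and Lemma 3(a), the lower average of $|W|g_nV_n$ is at least $P\theta^L$. An accepted word with $g_n=0$ is cut. By Lemmas 2 and 3(a), such times have upper frequency at most $4\lambda^{-L}$. Now (6) gives (9). ∎

For example, take $m=\lfloor k/2\rfloor$ and the widest window in (7), so that $P=1-O(\sqrt\varepsilon)$. With $L=\lceil\varepsilon^{-1/2}\rceil$,

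$$p_n\ge1-O(\sqrt\varepsilon),\qquad\delta_n=O\big(2^{-1/\sqrt\varepsilon}\big).$$

### B. Optimal robustness of the gated map

We now bound what can be gained from another gate or another map.

Let $T:I\to I$ preserve the uniform PDF and have a Markov partition with a set $\Pi$ of $\nu$ endpoints. That is, $T$ is affine on each open cell, and its one-sided values at points of $\Pi$ lie in $\Pi$. Assume $0<|T'|\le2$. The tent, Bernoulli and zigzag maps qualify, and so does the tailed tent map with a rational tail parameter [1].

Let $x_0$ be uniform on $I$. The gate may release $x_n\in W$ with a probability that depends arbitrarily on all the cells visited so far, and even on the exact value of $x_n$. A single kind of error is enough for the bound. At some time $T$ is replaced by

$$S_\eta=\eta+(1-2\eta)T,\qquad0\le\eta\le\varepsilon.$$

This is a gain error of the sample and hold, as modeled in [2]. For the tent map, every $S_\eta$ is admissible.

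**Theorem 2.** *Let $0<\delta\le\varepsilon/2$ and $n\ge\log_2(1/\delta)$. Suppose that $\delta_n\le\delta$ for every such error with nonzero yield. Then the yield $p$ at time $n$ in the absence of errors satisfies*

$$p\le\left(\frac{16\,\nu\,\delta}{|W|}\right)^{\gamma},\qquad\gamma=\log_2\frac1{1-2\varepsilon}. \tag{11}$$

*Proof.* Put $L=\lfloor\log_2(|W|/(4\nu\delta))\rfloor\le n$. If $L<1$, then (11) is trivial. Otherwise, use $S_\eta$ for the last $L$ steps, and write $f^\eta$ and $p^\eta$ for the resulting quantities in (1).

By the Markov property, the PDF of $x_{n-L}$ given the earlier cells is constant on each cell. Hence

$$(1-2\eta)^Lf^\eta(y)=\sum_wh_w(y)\,\chi_{K_\eta(w)}(y). \tag{12}$$

Here $w$ runs over sequences of $L$ cells, $K_\eta(w)$ is the image of the corresponding cylinder, and $h_w\ge0$ does not depend on $\eta$.

Consider the points $S_\eta^j(\eta+(1-2\eta)z)$ with $z\in\Pi$ and $0\le j<L$. Each is a piecewise polynomial function of $\eta$ with finitely many pieces. Since $|\partial_\eta S_\eta|\le1$ and $|S_\eta'|\le2$, its derivative has modulus at most $2^{j+1}-1$. As $\eta$ runs over an interval of length $\Delta$, these points together sweep a set of measure less than $\nu2^{L+1}\Delta$.

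Divide $[0,\varepsilon]$ into $R=\lceil\nu2^{L+1}\varepsilon/|W|\rceil$ equal closed steps. During each step, a subset of $W$ of positive measure is not swept.

For $y$ in this subset, the right side of (12) is constant during the step. To see this, pull $y$ back along $w$ by the inverses of the affine branches, extended to the real line. The resulting points depend continuously on $\eta$, and $y\in K_\eta(w)$ exactly when each lies in its open cell. Membership can change only at an $\eta$ for which all of them lie in the closed cells and at least one lies in $\Pi$. Iterating forward from the last such point shows that $y$ would then be swept.

Put $H(\eta)=(1-2\eta)^Lp^\eta$. Apply the uniformity hypothesis at an unswept $y$, for the two ends $\eta<\eta'$ of a step. This gives $(1-\delta)H(\eta)\le(1+\delta)H(\eta')$, and so $H(\eta')\ge(1-2\delta)H(\eta)$. By the choice of $L$, we have $\delta R\le\varepsilon/2+\delta\le\varepsilon$. Consequently

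$$(1-2\varepsilon)^L\ge H(\varepsilon)\ge(1-2\delta R)\,p\ge(1-2\varepsilon)\,p.$$

Thus $p\le2^{-\gamma(L-1)}$. Since $2^{-(L-1)}<16\nu\delta/|W|$, (11) follows. ∎

The exponent in (11) is asymptotically attained. Return to the model of Section II, with $J_0=I$. Let $\delta^*(\varepsilon,p)$ be the infimum of the values $\delta$ for which some window and some gate of the above general kind guarantee $p_n\ge p$ and $\delta_n\le\delta$, from some time on, for all admissible errors.

**Theorem 3.** *For every fixed $p\in(0,1)$, as $\varepsilon\to0$,*

$$\log_2\frac1{\delta^*(\varepsilon,p)}=(1+o(1))\,\frac{\ln(1/p)}{2\varepsilon}. \tag{13}$$

*Proof.* The error-free case forces $|W|\ge p$. Theorem 2 with $\nu=3$ then gives $\delta^*\ge\min\{\varepsilon/2,\ p^{1+1/\gamma}/48\}$. This proves "$\le$" in (13).

For the reverse inequality, we let the gate accept some runs of exactly $k$ zeros. Take $m=\lfloor k/2\rfloor$ and the widest window in (7). Put $\xi=2^{k+2}\varepsilon\in(\frac12,1]$.

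Call a word $v$ of length $m$ *high* if its cylinder for the ideal tent map lies in $[\xi+2\varepsilon,1-3\varepsilon]$. A high word begins with 1. By (3), each inverse branch is within $\varepsilon$ of the ideal one, which contracts by $1/2$. So $C(v)$ lies within $2\varepsilon$ of the ideal cylinder, and $C(v)\subseteq[\xi,1-\varepsilon]$ for all admissible errors.

Accept a word if it does not end with $m$ zeros and each block of $k$ zeros in it is immediately followed, within the word, by a high word.

Property (C) still holds. After the first block of $k$ zeros, the interval has level $k+2$, so it contains the cylinder of the high word that follows. The final interval is therefore $K(w')$, where $w'$ is the rest of the word. Since $w'$ is accepted, induction on the length applies. The proof of Theorem 1 now gives

$$\delta_n\le4\lambda^{-L}/p_n,\qquad p_n\ge(1-o(1))\,Q(G).$$

It remains to estimate $Q(G)$. A *bad pattern* is a 1, followed by $k$ zeros, followed by a word of length $m$ that is not high. Its length is $D=k+m+1$. Given any past, the $Q$-probability that a bad pattern starts next is at most

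$$b=q^{k+1+m}\big((\xi+5\varepsilon)2^m+2\big)=(2+o(1))\,\varepsilon.$$

Let $a_j$ be the $Q$-probability that the first $jD$ symbols contain no bad pattern and do not begin with $m$ zeros. Then $a_0=1$, $a_1\ge1-q^m-b$, and

$$a_{j+1}\ge a_j-Db\,a_{j-1}\qquad(j\ge1),$$

because a pattern ending among the next $D$ symbols starts after the first $(j-1)D$ symbols.

Put $\zeta=q^m+2Db=o(1)$. For $\zeta\le1/2$, induction gives

$$\frac{a_{j+1}}{a_j}\ge1-\frac{Db}{1-\zeta}\ge1-\zeta\qquad(j\ge1).$$

Let $L=jD$. A word counted by $a_j$ belongs to $G$ if its last $D$ symbols contain no $m$ consecutive zeros. This condition removes probability at most $Dq^ma_{j-1}=o(1)\,a_j$. Hence

$$p_n\ge(1-o(1))\exp\big(-(2+o(1))\,\varepsilon L\big).$$

Fix $\tau\in(0,1)$ and choose a multiple $L$ of $D$ with $L\sim(1-\tau)\ln(1/p)/(2\varepsilon)$. For small $\varepsilon$, we get $p_n\ge p$ and $\delta_n\le4\lambda^{-L}/p$. Since $\lambda\to2$ and $\tau$ is arbitrary, (13) follows. ∎

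### C. Exact uniformity under static errors

Theorem 2 uses an error that changes in time. Suppose now that $M_n=M$ is a fixed, unknown admissible map. Then $K(w)$ does not depend on time, and the orbit itself can certify that $K(w)\supseteq W$.

**Self-certifying gate.** *During epoch $\ell$, which consists of the times $4^\ell\le n<4^{\ell+1}$, keep two bits for each word of length $\ell$. Clear them at the start of the epoch. At time $n$, consult the bits of $s_{n-\ell}\dots s_{n-1}$. Set the lower bit if $x_n<\alpha$, and the upper bit if $x_n>\beta$. Release $x_n$ if it lies in $W$ and both bits are set.*

**Theorem 4.** *Let $W$ satisfy (7). For every admissible $M$ and almost every $x_0\in I$,*

$$\liminf\frac{N_W}{N}\ge P,\qquad\lim\frac{N_A}{N_W}=\frac{|A|}{|W|}\quad\text{for every interval }A\subseteq W.$$

*Proof.* Take $J_0=I$. Suppose a set of times has $X_\ell$ elements in epoch $\ell$, with $\sum4^{-\ell}EX_\ell<\infty$. Then $X_\ell=o(4^\ell)$ a.s., so the set has frequency zero. We use this criterion twice.

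*Covering.* If both bits of $w$ are set, the interval $K(w)$ has points on both sides of $W$, and so contains $W$. Then $J_n\supseteq W$ unless $w$ is cut. By Lemma 2, a cut has probability at most $4\lambda^{-\ell}$, so these exceptions have frequency zero.

*Uniformity.* The bits are not $\mathcal F_n$-measurable, so we replace them in the analysis. Put $d=3\ell$. A setting of a lower bit at time $i$ is *confirmed* at time $i+d$ if $C(s_i\dots s_{i+d-1})$ lies entirely below $\alpha$. Upper bits are treated symmetrically. Confirmation depends only on the symbols.

By Lemma 2, the probability that some state of epoch $\ell$ lies within $\lambda^{-d}$ of $\alpha$ or $\beta$ is $O(4^\ell\lambda^{-3\ell})$. This is summable, because $\lambda^3>6$. Hence, a.s., every setting in every sufficiently late epoch is confirmed after $d$ steps. In such an epoch, the set bits and the confirmed bits differ at no more than $2^{\ell+1}d$ times.

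Let $g_n=1$ when both bits of the current word are confirmed and $J_n\supseteq W$. Outside a set of times of frequency zero, $x_n$ is released exactly when $g_n=1$ and $x_n\in W$. By Lemma 3(b),

$$N_A=|A|\sum_{n<N}g_nV_n+o(N). \tag{14}$$

This holds a.s. for all intervals with rational endpoints at once, and then for all $A\subseteq W$ by monotonicity, using also the case $A=W$.

*Yield.* Call a time $n$ *wide* if $J_n$ has level $m+1$. By (7), $J_n$ then contains $[\alpha-\varepsilon,\beta+\varepsilon]$.

Fix an epoch with $\lambda^{-d}<\varepsilon/2$, and a word $w$. Among the wide times with current word $w$, select the first, then the first at least $d$ steps later, and so on. These are stopping times. At each of them, the state falls in $[\alpha-\varepsilon,\alpha-\varepsilon/2]$ with conditional probability at least $\varepsilon/2$, and the lower bit is then confirmed $d$ steps later.

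The expected number of selected times up to the first confirmation is therefore at most $2/\varepsilon$. Each accounts for at most $d$ wide times. The same argument applies to the upper bit. Summing over words, the expected number of wide times in the epoch with $g_n=0$ is at most $2^{\ell+2}d/\varepsilon$. These times have frequency zero.

Finally, let $Y_n=|W|V_n$ at wide times and $Y_n=0$ otherwise. By (10) with $L=m$, we have $EY_n\ge P$ after the transient. Lemma 3(a) shows that the lower average of $Y_n$ is at least $P$. The same then holds for $|W|g_nV_n$, and (14) gives both claims. ∎

### D. Circuit implementation and performance

The analog core can be the plain current-mode tent map described in [1], designed with the margins in (2). Its rectifier already detects the symbol $s_n$, and no tail is needed. Two further comparators define $W$. Their static offsets only move the window, which is harmless as long as (7) holds.

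For $L\ge k$, the run-length gate needs two saturating counters. The first holds the length of the current run of zeros, up to $k$. The second counts the symbols read since the first was last equal to $k$. The word is accepted when the first is below $m$ and the second has reached $L-k+1$. The table evaluates the worst-case bounds (8) for three designs.

| Tolerance $\pm\varepsilon/2$ | $k$ | $m$ | $L$ | Window length | Yield at least | $\delta_n$ at most |
|---|---|---|---|---|---|---|
| $\pm2^{-7}$ (0.8%) | 4 | 2 | 20 | 0.80 | 0.07 | $1.3\times10^{-4}$ |
| $\pm2^{-9}$ (0.2%) | 6 | 3 | 40 | 0.90 | 0.31 | $2\times10^{-11}$ |
| $\pm2^{-11}$ (0.05%) | 8 | 4 | 40 | 0.96 | 0.67 | $7\times10^{-12}$ |

These figures hold within the model of Section II, and no simulation or measurement is reported. The gates do not correct curvature of the branches: a nonlinear change of the state variable leaves all symbols unchanged but alters the PDF. Samples are released at irregular times, and their independence is not claimed. The self-certifying gate needs $O(\sqrt n)$ bits of memory by time $n$, and its exactness assumes a noiseless map.

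In conclusion, the tailed tent map [1] guarantees a uniform distribution at its nominal parameters, whereas the gated tent map guarantees one throughout the tolerance range. The distribution is exact for static errors. For time-varying errors its deviation from uniformity is exponentially small in $1/\varepsilon$, with the optimal exponent (13).
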